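\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\tr}{\operatorname{tr}}
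\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[The microscopic limit of the spectral curve]
{Level crossings in random matrices:\\ the microscopic limit of the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level crossings of a pencil $A+\la B$ are the branch points of its spectral curve $\det(A+\la B-z)=0$. For random $n\times n$ matrices, neighbouring crossings lie at distance $n^{-1/2}$ in $\bC^2$. We determine the curve on this scale.

Consider real symmetric, Hermitian, real or complex pencils whose entries are independent and have all moments; they may be discrete. Near any bulk point with non-real $\la$, the rescaled curve converges in law to the zero set of an explicit random entire function of two variables. There are exactly two limits, one for real symmetric pencils and one for the other three classes. Both are invariant under all unitary motions of $\bC^2$, so the spectral variable and the perturbation parameter become interchangeable.

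It follows that the local statistics of level crossings and the local monodromy of the spectrum are universal. The limit theorem holds for any number of parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
The eigenvalues of an $n\times n$ pencil $A+\la B$ are the sheets of its \emph{spectral curve}
\[
 p_n(z,\la):=\det(A+\la B-z)=0 .
\]
Sheets meet at the \emph{level crossings}, or exceptional points, where $p_n=\partial_zp_n=0$. These points limit the convergence of perturbation series and generate the monodromy of the spectrum \cite{Ka,ZVW}. For Gaussian pencils their mean distribution in $\la$ was studied in \cite{ShZa,GShZ}. Shapiro \cite{Sh} proved that for $GUE$ pencils they equidistribute on the Riemann sphere.

Such results are analogues of the semicircle and circular laws. An analogue of the Wigner--Dyson--Mehta theory should say how neighbouring crossings are arranged and how they permute the eigenvalues. It should also show that the answer does not depend on the law of the entries. About $n^2$ crossings fill a region of real dimension four, so the relevant scale is $n^{-1/2}$ in both $z$ and $\la$. We identify the entire curve on this scale.

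Earlier local results mostly concern one value of $\la$. Bulk universality of eigenvalues for matrices with i.i.d.\ entries is proved in \cite{TV,MO,DY}. Complex symmetric matrices were found numerically to form a separate class \cite{HKKU}; see \cite{XCR} for their Gaussian joint density. Universality of the dependence on a parameter was predicted for Hermitian families by Simons and Altshuler \cite{SA}, and Fyodorov \cite{Fy} studies parametric correlations in the Gaussian non-Hermitian ensembles.

The closest precedent for our limiting object is due to Vianna \cite{Vi}. For the ratio of two independent i.i.d.\ matrices, he obtains the Ginibre process as the zero set of a limiting hard-edge determinant in one variable. Related random determinants occur in \cite{Kr,NV}. A crossing cannot be detected on finitely many fixed slices of the curve, and to our knowledge no scaling limit of the crossings was known, even for Gaussian pencils.

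\subsection{The mechanism}
Let $M=A+\la B-z$ at the point of observation. Nearby matrices of the pencil have the form $M+n^{-1/2}N(w)$, with $N$ linear in the local coordinates $w$. The smallest singular values of $M$ are of order $1/n$. The proof shows that the determinant is governed by the block of the $K=\lfloor n^{1/10}\rfloor$ smallest ones.

The key computation is that, between the corresponding singular vectors, $N$ has a deterministic Hilbert--Schmidt norm and a much smaller operator norm. If the entries have a small Gaussian component, the block of $M$ can then be resampled without changing the law of the pencil appreciably. Resampling rotates the singular vectors uniformly, which makes the matrix elements of $N$ Gaussian. It also gives the singular values a Gibbs law that is monotone in its boundary condition, which makes them universal. A moment comparison removes the Gaussian component.

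Several tools are borrowed. Characteristic flows for resolvents are used in \cite{vSW,CES}, and singular vector overlaps for i.i.d.\ matrices are estimated in \cite{CEHS}. Conditioning on exterior particles comes from \cite{BEY}, bordered matrices are used as in \cite{NV}, and the comparison step follows \cite{TV,EYY}.

\subsection{The limiting determinant}
Let $\cM_1$ be the space of complex symmetric matrices and $\cM_2$ the space of all complex matrices. The \emph{standard Gaussian} $n\times n$ matrix $\Gamma\in\cM_\be$ has density proportional to $\exp(-\frac{\be n}2\tr\Gamma\Gamma^*)$. Let $y^{(n)}_1<\dots<y^{(n)}_n$ be the singular values of $n\Gamma$. Their squares form a Laguerre ensemble. By \cite{RR}, any fixed number of them converge jointly in law to the first points of a random sequence $0<y_1<y_2<\cdots$.

Fix $d\ge1$. Let $g^{(0)},\dots,g^{(d)}$ be independent infinite arrays, independent of $y$, whose $n\times n$ corners are distributed as $\sqrt n\,\Gamma$. For $w=(w_0,\dots,w_d)\in\bC^{d+1}$ put
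\begin{equation}\label{eq:xi}
 \xi_\be(w):=\lim_{k\to\infty}\det\Bigl(\delta_{ij}+\frac1{y_i}\sum_{l=0}^dw_l\,g^{(l)}_{ij}\Bigr)_{i,j\le k}.
\end{equation}

\begin{THEO}\label{th:A}
The limit \eqref{eq:xi} exists almost surely, locally uniformly in $w$. Its zero divisor $\cZ_\be$ has the following properties.
\begin{enumerate}
\item[(i)] Its law is invariant under translations of $\bC^{d+1}$ and under $U(d+1)$.
\item[(ii)] It meets each fixed complex line in a simple point process of intensity $1/\pi$. For $\be=2$ this is the infinite Ginibre process.
\item[(iii)] For $\be=1$, a disc of small radius $r$ in such a line contains at least two points with probability at least $cr^6\log(1/r)$. In particular $\cZ_1$ and $\cZ_2$ have different laws.
\end{enumerate}
\end{THEO}

\subsection{Main results}
Let $A_0,\dots,A_d$ be independent $n\times n$ matrices, all from one of the following classes.
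\begin{center}
\begin{tabular}{llcc}
 & & $\be$ & $\varrho$\\ \hline
(S) & real symmetric & 1 & 1\\
(H) & complex Hermitian & 2 & 1\\
(R) & real, no symmetry & 2 & 0\\
(C) & complex, no symmetry & 2 & 0
\end{tabular}
\end{center}
The entries are centered and independent up to the symmetry, with $\bE|\sqrt n\,a_{ij}|^q\le C_q$ for every $q$. For $i\ne j$ we require $\bE|a_{ij}|^2=1/n$, and in the complex classes also $\bE a_{ij}^2=0$.

For $\la\in\bC^d$ write $\ell=(1,\la)$ and $\ell\cdot\nu=\sum_k\ell_k\nu_k$, and set
\[
 p_n(z,\la)=\det\Bigl(\sum_{k=0}^d\ell_kA_k-z\Bigr),\qquad \si^2=|\ell|^2,\qquad \tau=\varrho\,\ell\cdot\ell .
\]
If $\la\notin\bR^d$ then $|\tau|<\si^2$, so the equation $z=\si^2\bar b+\tau b$ determines $b\in\bC$. The \emph{bulk} is the set
\[
 \cB:=\{x=(z,\la):\ \la\notin\bR^d,\ \si|b|<1\}.
\]
Its slices are the interiors of the ellipses of the elliptic law.

For $x\in\cB$ decompose $(0,\delta\la)=\alpha\ell+\nu$ with $\nu$ orthogonal to $\ell$, and define
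\begin{equation}\label{eq:Q}
 Q_x(\delta z,\delta\la):=\frac{\si^2}{\si^4-|\tau|^2}\,\bigl|\delta z-\alpha z-2\varrho b\,\ell\cdot\nu\bigr|^2+\bigl(\si^{-2}-|b|^2\bigr)|\nu|^2 .
\end{equation}
This Hermitian form is positive definite. Choose a linear map $L$ with $Q_x(Lw)=|w|^2$ which sends the $w_0$-axis to the $z$-axis.

\smallskip\noindent
\textbf{(1) Universality of the spectral hypersurface.}
We identify the divisor of $f$ with the current $\frac i\pi\partial\bar\partial\log|f|$ and use the weak topology. By Lemma~\ref{lem:weier}, convergence in this topology implies locally uniform convergence of suitable local equations.

\begin{THEO}\label{th:B}
If $x_n\to x\in\cB$, then the divisor of $w\mapsto p_n(x_n+n^{-1/2}Lw)$ converges in law to $\cZ_\be$.
\end{THEO}

Thus the entry laws, the point $x$, and the differences between (H), (R) and (C) all disappear in the limit. By Theorem~\ref{th:A}(i), the limit does not distinguish the spectral direction from the parameter directions.

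\smallskip\noindent
\textbf{(2) Universality of level crossings and monodromy.}
We count isolated crossings with their intersection multiplicity.

\begin{THEO}\label{th:C}
Let $d=1$ and use the coordinates $w$ of Theorem~\ref{th:B}.
\begin{enumerate}
\item[(i)] The set $\mathcal X_\be=\{\xi_\be=\partial_{w_0}\xi_\be=0\}$ is almost surely discrete, and is nonempty with positive probability. The point process of level crossings converges in law to $\mathcal X_\be$, jointly with the curve.
\item[(ii)] There is a coupling in which the following holds almost surely. Let $\Delta_0,\Delta_1$ be discs such that $\xi_\be$ has no zero on $\partial\Delta_0\times\overline\Delta_1$. Let $\gamma\subset\Delta_1$ be a loop such that $\Delta_0\times\gamma$ misses $\mathcal X_\be$. Then for large $n$ the eigenvalues in $\Delta_0$ describe along $\gamma$ the same braid as the zeros of $\xi_\be$.
\item[(iii)] The eigenvalues at $w_1=0$, marked by their velocities $c=dw_0/dw_1$, converge in law to a marked process of intensity $2\pi^{-2}(1+|c|^2)^{-3}$, for both values of $\be$.
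\end{enumerate}
\end{THEO}

We do not treat real $\la$ or the spectral edge, and we do not compute the correlation functions of $\mathcal X_\be$.

\subsection{Organization}
\S\ref{sec:limit} constructs $\xi_\be$ and gives a criterion for convergence to it. \S\ref{sec:apriori} proves a local law, and \S\ref{sec:flow} contains the key computation. Theorem~\ref{th:B} is proved in \S\ref{sec:divisible} for pencils with a Gaussian component and in \S\ref{sec:general} in general. \S\ref{sec:cross} deduces Theorems~\ref{th:A} and \ref{th:C}, and \S\ref{sec:open} collects open problems.

We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Singular values $s_j$ are listed in increasing order. An event is \emph{overwhelming} if its complement has probability $O(n^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\eps Y$ is overwhelming for every $\eps>0$. All estimates are uniform on compact subsets of the bulk.

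\section{The limiting determinant}\label{sec:limit}

\subsection{The hard edge}
Every $M\in\cM_\be$ can be written as $U\diag(s)V^*$ with $U,V$ unitary, where $V=\bar U$ if $\be=1$ (Takagi's factorization). In these coordinates Lebesgue measure is Haar measure times
\begin{equation}\label{eq:J}
 J(s)\,ds,\qquad J(s)=\prod_is_i\prod_{i<j}(s_j^2-s_i^2)^\be .
\end{equation}
For a positive sequence $y$ define, summing over finite sets $I$,
\[
 \cE_k(y;C):=\sum_{I\not\subset\{1,\dots,k\}}C^{|I|}\,|I|!\,\prod_{i\in I}y_i^{-2}.
\]

\begin{lemma}\label{lem:tail}
For each $C$, uniformly in $n$, the moment $\bE\,\cE_0(y^{(n)};C)^{0.55}$ is bounded and $\cE_k(y^{(n)};C)\to0$ in probability as $k\to\infty$. The same holds for $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, the numbers $s_j(\Gamma)^2$ are distributed as the eigenvalues of $WW^*$. Here $W$ has i.i.d.\ Gaussian entries of variance $1/n$, and is complex $n\times n$ for $\be=2$ and real $n\times(n+1)$ for $\be=1$.

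Delete $k\ge1$ rows of $W$. By Gram--Schmidt, each $r\times r$ principal minor of the inverse Gram matrix of the remaining rows is a product of independent variables $\be n/\chi^2_{m_j}$, $j=1,\dots,r$, with $m_j\ge k+j+1$. Interlacing and Minkowski's inequality give, for the elementary symmetric functions $e_r$ and for $y=y^{(n)}$,
\begin{equation}\label{eq:er}
 \bigl\|e_r(y_{k+1}^{-2},y_{k+2}^{-2},\dots)\bigr\|_{L^{5/4}}\le\frac{C_0^r}{r!\,(k+1)\cdots(k+r)} .
\end{equation}
Hence $\cE_0\le(1+Cy_1^{-2})Y$ with $Y$ bounded in $L^{5/4}$. Shifting all $s_j^2$ in the joint density shows that $\bP(y_1>a)=e^{-\be a^2/2}$, so $y_1^{-2}$ has all moments of order less than $1$. H\"older's inequality then bounds the moments of $\cE_0$ of order less than $5/9$.

Finally, $\cE_k(y;C)\le C(1+\cE_0(y;2C))\sum_{j>k}y_j^{-2}$, and the last sum is $O(1/k)$ in $L^{5/4}$ by \eqref{eq:er}. Fatou's lemma passes these bounds to the limit.
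\end{proof}

\subsection{Construction}
For $Y=\diag(y)$ we have
\begin{equation}\label{eq:fred}
 \det(1+Y^{-1}X)=\sum_I\det X_{II}\prod_{i\in I}y_i^{-1}.
\end{equation}
Take $X=\sum_lw_lg^{(l)}$. Given $y$, the terms are orthogonal, because the law of $X$ is invariant under $X\mapsto DXD$ for diagonal unitary $D$.

Every $r\times r$ minor of $g^{(l)}$ has second moment at most $4^rr!$. Indeed, distinct monomials are orthogonal, each arises from at most $2^r$ permutations, and each has second moment at most $2^r$. So, given $y$, the determinants $\xi^{[k]}$ in \eqref{eq:xi} form a martingale with
\begin{equation}\label{eq:trunc}
 \bE\bigl[\,|\xi^{[k']}(w)-\xi^{[k]}(w)|^2\bigm|y\bigr]\le\cE_k(y;4|w|^2),\qquad k'>k .
\end{equation}
The sub-mean value inequality turns pointwise second moment bounds into bounds for maxima on balls. This proves that \eqref{eq:xi} converges locally uniformly, and that
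\begin{equation}\label{eq:moment}
 \xi_\be(0)=1,\qquad \bE\max_{|w|\le R}|\xi_\be(w)|^{1.1}<\infty .
\end{equation}

\subsection{A convergence criterion}
Let $U,V$ be independent Haar unitaries of size $K$ if $\be=2$. If $\be=1$, let $U$ be Haar and $V=\bar U$.

\begin{lemma}\label{lem:crit}
Let $K\to\infty$. Let $\hat y\in(0,\infty)^K$ be independent of $U,V$, and put $F=U\diag(\hat y)V^*$. Let $X(w)\in\cM_\be$ be deterministic, of size $K$, and holomorphic on balls exhausting $\bC^{d+1}$. Assume:
\begin{enumerate}
\item[(a)] $\hat y\to y$ in finite-dimensional distributions, and for each $C$ we have $\cE_k(\hat y;C)\to0$ in probability as $K\to\infty$ and then $k\to\infty$;
\item[(b)] $\|X(w)-\sum_lw_lX_l\|_2=o(K)$ locally uniformly, where $\|X_l\|=o(K)$ and $\tr X_lX_m^*=(\delta_{lm}+o(1))K^2$.
\end{enumerate}
Let $Z(w)$ be any random holomorphic matrix with $\|Z(w)\|=o(1/K)$, uniformly on compact sets and in the randomness. Then
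\[
 \det\bigl(F+X(w)+Z(w)\bigr)/\det F\longrightarrow\xi_\be(w)
\]
in law, uniformly on compact sets.
\end{lemma}

\begin{proof}
First let $Z=0$. Expand as in \eqref{eq:fred}, with $\tilde X=U^*XV$ in place of $X$. The terms are again orthogonal.

For any $K\times K$ matrix $X$ and $|I|=r$, the minor $\det\tilde X_{II}$ pairs $\wedge^rX$ with a Haar-rotated unit vector in an irreducible representation. For $\be=2$ this representation has dimension $\binom Kr^2$. For $\be=1$ it has highest weight $(2^r)$ and dimension $\frac1{r+1}\binom Kr\binom{K+1}r$. Schur orthogonality and $\|\wedge^rX\|_2^2\le\|X\|_2^{2r}/r!$ give
\begin{equation}\label{eq:haar}
 \bE|\det\tilde X_{II}|^2\le r!\,\bigl(C\|X\|_2/K\bigr)^{2r}.
\end{equation}
So the analogue of \eqref{eq:trunc} holds, and by (a) it suffices to treat a fixed $k\times k$ corner of $\tilde X$.

The entries of $\tilde X$ have $L^4$ norm at most $C\|X\|_2/K$, so the nonlinear part of $X$ is negligible. The first $k$ columns of a Haar unitary can be written as $\gamma(\gamma^*\gamma)^{-1/2}$, where $\gamma$ is a $K\times k$ complex Gaussian matrix and $\gamma^*\gamma/K\to1$. Up to a factor tending to $1$, each real linear combination of the corner entries of the $\tilde X_l$ is therefore a centered Gaussian quadratic form with operator norm $o(1)$. Such forms are asymptotically normal. By (b), the limiting covariance is that of the $g^{(l)}$. This settles the case $Z=0$.

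Now let $O$ be an independent Haar unitary and $B$ any $K\times K$ matrix. Expansion in minors gives
\[
 \bE_O|\det(B+O)|^2=\sum_r\tbinom Kr^{-1}e_{K-r}(B^*B)\ge\det(B^*B+1/K).
\]
If $\|Z\|\le1/K$, then $|\det(B+Z)|^2\le\prod_j(s_j(B)+1/K)^2\le e\det(B^*B+1/K)$. The Schwarz lemma for $\zeta\mapsto\det(B+\zeta Z)$ yields
\[
 |\det(B+Z)-\det B|^2\le4eK^2\|Z\|^2\,\bE_O|\det(B+O)|^2 .
\]
Take $B=F+X(w)$. Since $\|X+O\|_2\le CK$, the bound \eqref{eq:haar} shows that, given $\hat y$, the mean of $|\det(B+O)/\det F|^2$ is at most $1+\cE_0(\hat y;C)$. This is tight, so $Z$ does not affect the limit.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

\subsection{The deterministic equation}
Suppose $|\tau|<\si^2$ and $z$ lies in the open ellipse $\{\si^2\bar b+\tau b:\si|b|<1\}$. For $\eta\ge0$ consider, in the unknowns $v>0$ and $b\in\bC$, the system
\begin{equation}\label{eq:dyson}
 \eta=(\theta-\si^2)v,\qquad z=\theta\bar b+\tau b,\qquad \theta:=(v^2+|b|^2)^{-1}.
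\end{equation}
After a rotation we may assume $\tau\ge0$. The second equation then gives
\[
 |b|^2=\frac{(\Re z)^2}{(\theta+\tau)^2}+\frac{(\Im z)^2}{(\theta-\tau)^2}.
\]
Thus $\theta|b|^2$ is non-increasing in $\theta$, and $\eta=(\theta-\si^2)\theta^{-1/2}(1-\theta|b|^2)^{1/2}$ has positive derivative for $\theta\ge\si^2$.

Hence \eqref{eq:dyson} has a unique solution. It is smooth in all parameters up to $\eta=0$, and $(v,b)\mapsto(\eta,z)$ is a local diffeomorphism there. At $\eta=0$ we have $\theta=\si^2$, and $v$ equals $v_0:=(\si^{-2}-|b|^2)^{1/2}$.

Let $u$ be the value at this solution of
\[
 \log\bigl((\eta+\si^2v)^2+|z-\tau b|^2\bigr)-\si^2v^2+\Re(\tau b^2).
\]
This expression is stationary in $(v,b)$, so
\[
 \partial_\eta u=2v,\qquad\partial_zu=b,\qquad\partial_\tau u=-b^2/2,\qquad\partial_{\si^2}u=v^2 .
\]
Also $u=2\log\eta+O(\eta^{-2})$ as $\eta\to\infty$.

At $\eta=0$ the Levi form of $u$ in $(z,\la)$ is \eqref{eq:Q}. Indeed, scaling $(z,\ell)$ by $c$ adds $\log|c|^2$ to $u$, so it suffices to differentiate in the direction $(\zeta,\nu)$ with $\zeta=\delta z-\alpha z$. In that direction $\partial\si^2=0$, $\partial\bar\partial\si^2=|\nu|^2$ and $\partial\tau=2\varrho\,\ell\cdot\nu$. Therefore
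\[
 \bar\partial\partial u=(\zeta-b\,\partial\tau)\,\bar\partial b+v_0^2|\nu|^2 .
\]
Differentiating $z=\si^2\bar b+\tau b$ gives $\bar\partial b=\si^2(\si^4-|\tau|^2)^{-1}\overline{(\zeta-b\,\partial\tau)}$, as required.

\subsection{A weak local law}
Let $(c_{ij})$ be an $n\times n$ matrix whose pairs $(c_{ij},c_{ji})$, $i\le j$, are independent and centered, with all moments of $\sqrt n\,c_{ij}$ bounded. Assume $\bE|c_{ij}|^2=\si^2/n$ and $\bE c_{ij}c_{ji}=\tau/n$ for $i\ne j$. Put
\[
 M=(c_{ij})-z,\qquad H=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad G=(H-i\eta)^{-1}.
\]
In this subsection we view $H$ and $G$ as $n\times n$ arrays of $2\times2$ blocks. Set
\[
 m=\begin{pmatrix}iv&-\bar b\\-b&iv\end{pmatrix},\qquad
 m_n=\frac1n\sum_iG_{ii}=:\begin{pmatrix}iv_n&-\bar b_n\\-b_n&iv_n\end{pmatrix},
\]
so that $v_n=\frac1n\sum_j\eta/(s_j^2+\eta^2)$. The following weak form of the local elliptic law (cf.\ \cite{AK}) allows $M$ to be symmetric.

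\begin{proposition}\label{prop:law}
For $\eta\ge n^{-1+\eps}$,
\[
 \Lambda:=\max_{i,j}\|G_{ij}-\delta_{ij}m\|\prec\psi:=(n\min(\eta,1))^{-1/2}.
\]
\end{proposition}

\begin{proof}
We run the standard argument of \cite{BK} with blocks. Let $G^{(i)}$ be the resolvent with the $i$th block row and column removed. Then
\[
 G_{ii}^{-1}=H_{ii}-i\eta-\sum_{k,l\ne i}H_{ik}G^{(i)}_{kl}H_{li},\qquad
 G_{ij}=-G_{ii}\sum_{k\ne i}H_{ik}G^{(i)}_{kj}\quad(j\ne i).
\]
The blocks $H_{ik}$, $k\ne i$, are centered, independent, and independent of $G^{(i)}$. They satisfy
\[
 n\,\bE H_{ik}aH_{ki}=\mathcal S(a):=\begin{pmatrix}\si^2a_{22}&\tau a_{21}\\\bar\tau a_{12}&\si^2a_{11}\end{pmatrix}.
\]
The system \eqref{eq:dyson} reads $-m^{-1}=Z+\mathcal S(m)$, where $Z=\left(\begin{smallmatrix}i\eta&z\\\bar z&i\eta\end{smallmatrix}\right)$.

Fix a large constant $\eta_1$. Suppose that $\eta\le\eta_1$ and that $\Lambda\le c$ for a small constant $c$. The blocks $G^{(i)}_{jk}=G_{jk}-G_{ji}G_{ii}^{-1}G_{ik}$ are then bounded. Ward's identity gives $\sum_k\|G^{(i)}_{kj}\|^2\le C/\eta$, and shows that replacing $G$ by $G^{(i)}$ changes $m_n$ by $O(1/(n\eta))$. The moment inequalities for linear and quadratic forms in independent variables now give
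\[
 G_{ij}=O_\prec(\psi)\quad(i\ne j),\qquad -G_{ii}^{-1}=Z+\mathcal S(m_n)+O_\prec(\psi).
\]
Invert and average over $i$. This shows that $(v_n,b_n)$ solves \eqref{eq:dyson} with $(\eta,z)$ perturbed by $O_\prec(\psi)$. By the local diffeomorphism property, $\Lambda\mathbf 1_{\Lambda\le c}\prec\psi$.

For $\eta\ge\eta_1$ we use $\|G\|,\|m\|\le1/\eta$. The same expansions give
\[
 G_{ii}-m=G_{ii}\bigl(\mathcal S(m_n-m)+O_\prec(\psi)\bigr)m ,
\]
whence $\Lambda\prec\psi$. Decreasing $\eta$ from $\eta_1$ along a grid of mesh $n^{-5}$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:law}
Under the same hypotheses:
\begin{enumerate}
\item[(a)] $|\partial_\eta v_n|\prec1+\eta^{-1}(n\eta)^{-1/4}$ for $n^{-1+\eps}\le\eta\le1$.
\item[(b)] With overwhelming probability, $s_j\ge cj/n$ for $j\ge n^\eps$, and $nv_0s_j=(1+o(1))\pi j/2$ uniformly for $n^\eps\le j\le n^{1-\eps}$.
\item[(c)] $u_n:=\frac1n\log\det(M^*M+\eta^2)=u+O_\prec(n^{-1/4})$ for $n^{-1/2}\le\eta\le1$.
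\item[(d)] For $\eta=n^{-1-\gamma}$ with $\gamma>0$, the entries of $G$ are $O_\prec(n^\gamma)$, and $n\eta v_n\prec1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take a difference quotient with step $\eta(n\eta)^{-1/4}$ and use $|\partial^2_\eta v_n|\le2v_n/\eta^2$.

(b) The first bound follows from $v_n\le C$. For the second, consider the measures $(n\eta)^{-1}\sum_j\delta_{s_j/\eta}$. Their integrals against $a/(s^2+a^2)$ tend to $v_0$ for every $a>0$. By compactness and uniqueness of the Poisson representation, they converge vaguely to $(2v_0/\pi)\,ds$.

(c) Integrate $\partial_\eta(u_n-u)=2(v_n-v)$ down from $\eta=n^{1/4}$, where both functions equal $2\log\eta+O_\prec(n^{-1/2})$.

(d) The functions $\eta v_n$ and $\eta\max(1,\max_{a,b}|G_{ab}|)$ are non-decreasing in $\eta$. For the second, which involves the scalar entries of $G$, this follows from Ward's identity. Apply Proposition~\ref{prop:law} at $n^{-1+\eps}$.
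\end{proof}

\section{Matrix elements between small singular vectors}\label{sec:flow}

\subsection{Separating a Brownian motion}
Call the family \emph{Gaussian-divisible} if
\[
 A_k=\sqrt{1-t_0}\,A_k'+\sqrt{t_0}\,A_k^G,\qquad t_0=n^{-1/100}.
\]
Here the $A'_k$ satisfy our hypotheses. The $A_k^G$ are independent of them and of each other, and are $GOE$, $GUE$, real Ginibre or complex Ginibre matrices according to the class. We assume this in \S\S\ref{sec:flow}--\ref{sec:divisible}.

Fix $x\in\cB$. In classes (S), (H) and (R), the standard Gaussian matrix of $\cM_\be$ is $\Gamma=(H_1+iH_2)/\sqrt2$, where $H_1,H_2$ are independent copies of $A^G_k$. Since $\la\notin\bR^d$, there are real vectors $a,a'$ with $\ell\cdot a=1$ and $\ell\cdot a'=i$. Put $\cL_k\Gamma=(a_kH_1+a_k'H_2)/\sqrt2$. In class (C) put $\cL_0\Gamma=\Gamma$ and $\cL_k=0$ for $k\ge1$.

In every class, $\cL_k\Gamma$ is a bounded linear combination of $\Gamma,\Gamma^*,\bar\Gamma$, and $\sum_k\ell_k\cL_k=\mathrm{id}$. For small $c$, the covariance of $(A_k^G)_k$ dominates that of $(\sqrt c\,\cL_k\Gamma)_k$. We may therefore write
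\begin{equation}\label{eq:split}
 A_k=A_k^0+\cL_k\Gamma_{t_*},\qquad t_*=ct_0,
\end{equation}
where $\Gamma_t$ is a Brownian motion with $\Gamma_1\sim\Gamma$, independent of $(A^0_k)_k$.

\subsection{The key computation}
For matrices $M,N$ define
\[
 T_\eta(M,N):=n^{-1/2}\,\eta\,(MM^*+\eta^2)^{-1/2}\,N\,(M^*M+\eta^2)^{-1/2}.
\]

\begin{proposition}\label{prop:key}
Let $M=\sum_k\ell_kA_k-z$, and let $N=\sum_{k\ge1}\delta\la_kA_k-\delta z$ for a bounded vector $(\delta z,\delta\la)$. There is $c>0$ such that, for $n^{-0.96}\le\eta\le n^{-1/2}$, with overwhelming probability
\[
 \bigl|\,\|T_\eta(M,N)\|_2^2-Q_x(\delta z,\delta\la)\bigr|\le n^{-c},\qquad
 \|T_\eta(M,N)\|\le n^{-c},\qquad\|T_\eta(M,\Gamma_{t_*})\|_2\le1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the flow.} Replacing $\Gamma_{t_*}$ by $\Gamma_t$ in \eqref{eq:split} defines $M_t=M_0+\Gamma_t$ and $N_t$. For the last assertion we take $N_t=\Gamma_t$ instead.

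The matrix $M_t$ satisfies the hypotheses of \S\ref{sec:apriori}, with $\si^2$ replaced by $\si^2-(t_*-t)$. Let $(v,b)$ solve \eqref{eq:dyson} at the final time, and put
\[
 \eta_t=\eta+(t_*-t)v,\qquad\kappa_t=n\eta_t .
\]
Then the same pair $(v,b)$ solves \eqref{eq:dyson} at time $t$ and height $\eta_t$. Note that $v\asymp1$ and $\eta_0\asymp t_0$. By a union bound on a fine grid, Proposition~\ref{prop:law} and Corollary~\ref{cor:law}(a) hold simultaneously for all $t\le t_*$.

We drop the index $t$, and now view $2n\times2n$ matrices as $2\times2$ arrays of $n\times n$ blocks. Write $G=\cU R$, where $R=(H^2+\eta^2)^{-1/2}$ is block diagonal and $\cU$ is unitary. Put $P=\Im G=\eta R^2$ and
\[
 \hat N=\begin{pmatrix}0&N\\0&0\end{pmatrix},\qquad\bN=\hat N+\hat N^*,\qquad\bT=n^{-1/2}P^{1/2}\bN P^{1/2}.
\]
The quantities to be followed are
\[
 \Psi_q=\tr\bT^{2q}=2\tr(T_\eta^*T_\eta)^q\quad(q=1,2),\qquad\Xi=\tfrac1n\tr(G^2\hat N).
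\]
Let $[X]$ be the largest modulus of the traces of the four blocks of $X$. We have $\|R\|\le1/\eta$, and the local law gives $\|R\|_2\le C\sqrt\kappa/\eta$ and $[G]\le Cn$.

The covariance of $\Gamma$ gives the rules
\begin{align}
 \tr(X\,dH\,Y\,dH)&=\tfrac1n\bigl(\tr X_{11}\tr Y_{22}+\tr X_{22}\tr Y_{11}+O(\|X\|_2\|Y\|_2)\bigr)dt,\label{eq:r1}\\
 |\tr(X\,dW\,Y\,dW')|&\le\tfrac Cn\bigl([X][Y]+\|X\|_2\|Y\|_2\bigr)dt\le\tfrac Cn\|X\|_1\|Y\|_1\,dt,\label{eq:r2}
\end{align}
for $dW,dW'\in\{dH,d\hat N,d\bN\}$. The quadratic variation of $\tr(X\,dW)$ has rate at most $C\|X\|_2^2/n$.

Moreover $dH\,G\,dH=i(v_n+\mathbf 1_{\be=1}P/n)\,dt$. For $\be=1$ this uses $(M^*M)^T=MM^*$. It\^o's formula therefore gives
\begin{equation}\label{eq:dG}
 dG=-G\,dH\,G+iG^2E\,dt,\qquad E:=v_n-v+\mathbf 1_{\be=1}P/n,\qquad\|E\|\prec\kappa^{-1/2}.
\end{equation}

\emph{Step 2: initial values.} For $N_t=\Gamma_t$ all initial values vanish. Otherwise consider $u_n$ for the matrix $M_0+\zeta N_0$, as a function of $\zeta\in\bC$ and $\eta$ near $(0,\eta_0)$. Direct differentiation gives
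\[
 \partial_\zeta\partial_{\bar\zeta}u_n=\Psi_1/2,\qquad\partial_\eta\partial_\zeta u_n=i\,\Xi .
\]
The moment method gives $\|N_0\|\prec1$, so the third derivatives of $u_n$ are $O_\prec(\eta_0^{-3})$. By Corollary~\ref{cor:law}(c) and finite differences with step $n^{-1/12}$, the second derivatives of $u_n$ and $u$ differ by $O_\prec(n^{-1/20})$.

The parameters $\si^2,\tau$ of $M_0+\zeta N_0$ are quadratic polynomials in $\zeta,\bar\zeta$, with coefficients within $O(t_0)$ of those of the final family. Since $u$ is smooth up to $\eta=0$, we get
\[
 \Psi_1(0)=2Q_x(\delta z,\delta\la)+O_\prec(t_0),\qquad\Xi(0)\prec1,\qquad\Psi_2(0)\le\|\bT\|^2\Psi_1(0)\prec\frac1{nt_0^2}.
\]
Stop the flow when $\Psi_1$ reaches $\Psi_1(0)+1$. Until then $\|\bT\|_2\le C$.

\emph{Step 3: the bound on $\Xi$.} Equation \eqref{eq:dG} also holds with $\eta_t+h$ in place of $\eta_t$. Differentiating it in $h$ gives
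\[
 d(G^2)=-G^2\,dH\,G-G\,dH\,G^2+(2iG^3E+G^2\partial_\eta E)\,dt .
\]
For any function $f$ we have $|\frac1n\tr f(H)\hat N|\le Cn^{-1/2}\|P^{-1}f(H)\|_2$. Only the odd part of $f$ contributes to this trace. The odd part of $G^2$ is $2i\eta HR^4$, so $|\Xi|\le C\eta^{-1/2}$.

Use these two bounds, Corollary~\ref{cor:law}(a) and $|\partial_\eta P|\le P/\eta$. They show that the drift of $G^2$ contributes $O_\prec(\eta^{-1/2}+\eta^{-3/2}\kappa^{-1/4})\,dt$ to $d\Xi$. By \eqref{eq:r2}, the cross-variation of $G^2$ and $\hat N$ contributes $O(1/\eta)\,dt$.

Since $\|G\hat NG^2\|_2\le C\sqrt n\,\eta^{-2}$, the martingale part of $\Xi$ has quadratic variation of rate $O(n^{-2}\eta^{-4})$. Integrating in time and applying the Burkholder--Davis--Gundy inequality, we obtain
\begin{equation}\label{eq:Xi}
 |\Xi_t|\prec1+\eta_t^{-1/2}\kappa_t^{-1/4}.
\end{equation}

\emph{Step 4: near conservation of $\Psi_q$.} By \eqref{eq:dG},
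\begin{align*}
 dD&:=P^{-1/2}dP\,P^{-1/2}=-R\,dH\,\cU-\cU^*dH\,R+O_\prec(\kappa^{-1/2}\eta^{-1})\,dt,\\
 dS&:=n^{-1/2}P^{1/2}d\bN\,P^{1/2}=n^{-1/2}\eta\,R\,d\bN\,R,
\end{align*}
with the error in operator norm. Apply It\^o's formula to $\Psi_q=n^{-q}\tr(P\bN)^{2q}$.

The first-order terms are multiples of $\tr(\bT^{2q}dD)$ and $\tr(\bT^{2q-1}dS)$. Their drift is $O_\prec(\kappa^{-1/2}\eta^{-1})$, and their quadratic variation has rate $O(n^{-1}\eta^{-2})$.

The second-order terms are of three kinds. To bound them we use $\|\bT^a\|_2\le C$ for $a\ge1$, and $\|\bT^a\|_1\le C$ for $a\ge2$.

(I) The terms $\tr(\bT^a\,dD\,\bT^{a'}dD)$ with $a+a'=2q$ and $a,a'\ge1$. Up to adjoints and exchange of $a$ and $a'$, they have the form \eqref{eq:r1} with
\[
 (X,Y)=(\cU\bT^aR,\ \cU\bT^{a'}R)\qquad\text{or}\qquad(X,Y)=(R\bT^aR,\ \cU\bT^{a'}\cU^*).
\]
In both cases $\|X\|_2\|Y\|_2\le C\eta^{-2}$. If $a=a'=2$, the same bound holds for trace norms.

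Otherwise $a$ and $a'$ are odd. Then $R\bT^aR$ has zero diagonal blocks, so the second pair gives no product of traces. For the first pair with $(a,a')=(1,3)$ we have $\|X\|_1\|Y\|_1\le C\sqrt\kappa\,\eta^{-2}$. For $a=a'=1$ we have $X=Y=n^{-1/2}G\bN P$, and both diagonal blocks have trace of modulus $\sqrt n\,|\Xi|/2$. Altogether these terms are $O(|\Xi|^2+\kappa^{-1/2}\eta^{-1})\,dt$.

(II) The terms $\tr(\bT^a\,dD\,\bT^{a'}dS)$ with $a+a'=2q-1$. Up to the same symmetries, each is $n^{-1/2}\eta$ times a term \eqref{eq:r2} with $X=R\bT^aR$ and $Y=\cU\bT^{a'}R$.

If $a'\ge1$, then $\|X\|_1\le C\kappa\eta^{-2}$ and $\|Y\|_1\le C\sqrt\kappa/\eta$. If $a'=0$, then $\|X\|_1\le C\sqrt\kappa\,\eta^{-2}$, while $Y=G$ satisfies $[Y]+\|Y\|_2\le C\kappa/\eta$. In either case the term is $O(\eta^{-1/2})\,dt$.

(III) The terms $\tr(\bT^a\,dS\,\bT^{a'}dS)$ with $a+a'=2q-2$. By \eqref{eq:r2} they are $O(n^{-2}\eta^2\|R\|_2^4)\,dt=O(1)\,dt$.

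Integrating and using \eqref{eq:Xi}, we find
\[
 |\Psi_q(t)-\Psi_q(0)|\prec t_0^{1/2}+\kappa_t^{-1/2}\qquad(q=1,2).
\]
So with overwhelming probability the flow is never stopped. The proposition follows from Step 2 and $\|T_\eta\|^4\le\Psi_2$.
\end{proof}

\section{The Gaussian-divisible case}\label{sec:divisible}

Let $M(w)=M+n^{-1/2}\sum_lw_lN_l$ be the matrix whose determinant is $p_n(x_n+n^{-1/2}Lw)$. Use \eqref{eq:split} at the point $x_n$, and set
\[
 K=\lfloor n^{1/10}\rfloor,\qquad\eta=K/n .
\]
Call a sample \emph{good} if Corollary~\ref{cor:law}(b) holds for $M$ with $\eps=1/100$, if $\|T_\eta(M,\Gamma_{t_*})\|_2\le1$, and if
\begin{equation}\label{eq:good}
 \|T_\eta(M(w),N_l)\|\le2n^{-c},\qquad\|T_\eta(M(w),N_l)\|_2\le2\qquad\text{for all }l\text{ and }|w|\le\log n .
\end{equation}
This event is overwhelming, by Proposition~\ref{prop:key} applied on a fine net of base points. We work in the singular bases of $M$, which preserves symmetry when $\be=1$. A subscript $KK$ denotes the block of the first $K$ indices, and $F:=M_{KK}$.

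\subsection{Resampling}
Draw $\hat s_1<\dots<\hat s_K$ from the density proportional to $J(\hat s_1,\dots,\hat s_K,s_{K+1},\dots,s_n)$ on $\hat s_K<s_{K+1}$. Draw $U,V$ independently, as in Lemma~\ref{lem:crit}. Let $\hat M$ be $M$ with $F$ replaced by $\hat F=U\diag(\hat s)V^*$, and put
\[
 \hat A_k=A_k+\cL_k(\hat M-M).
\]

\begin{lemma}\label{lem:TV}
The laws of $(A_k)_k$ and $(\hat A_k)_k$ are within $O(n^{-1/5})$ in total variation.
\end{lemma}

\begin{proof}
Condition on $(A^0_k)_k$. Then $M$ has a density $\phi(M)\propto\exp(-\frac{\be n}{2t_*}\|M-M_0\|_2^2)$, and $(\hat A_k)_k$ is the same function of $\hat M$ as $(A_k)_k$ is of $M$.

By \eqref{eq:J}, the kernel $M\mapsto\hat M$ is reversible for Lebesgue measure. Comparing $(M,\hat M)$ with $(\hat M,M)$ bounds the distance by $\bE(1-\phi(\hat M)/\phi(M))_+$.

For a good sample, $\|\hat F-F\|_2\le C\sqrt K\eta$ and $\|(\Gamma_{t_*})_{KK}\|_2\le C\sqrt n\,\eta$. Hence
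\[
 \Bigl|\log\frac{\phi(\hat M)}{\phi(M)}\Bigr|\le\frac{Cn}{t_*}\cdot\sqrt n\,\eta\cdot\sqrt K\eta=O\bigl(K^{5/2}n^{-1/2}t_0^{-1}\bigr).\qedhere
\]
\end{proof}

\subsection{The singular values}

\begin{lemma}\label{lem:edge}
Given any sequence of good samples, $\hat y:=nv_0\hat s$ satisfies hypothesis {\rm(a)} of Lemma~\ref{lem:crit}. Moreover, for $a\ge1$,
\begin{equation}\label{eq:small}
 \bP\Bigl(\sum_j(ns_j)^{-2}>a\Bigr)\le Ca^{-1/2}+Cn^{-1/10}.
\end{equation}
\end{lemma}

\begin{proof}
For an increasing sequence $\mathbf a=(a_j)_{K<j\le K^4}$, let $\pi[\mathbf a]$ be the law on $0<s_1<\dots<s_K<a_{K+1}$ with density proportional to
\[
 J(s)\prod_{i,j}(a_j^2-s_i^2)^\be .
\]
It commutes with dilations. It is also stochastically increasing in $\mathbf a$. Indeed, $\partial_s\partial_{s'}\log(s'^2-s^2)>0$ for $0<s<s'$, and the ordered cone is a lattice. So for $\mathbf a\le\mathbf a'$ the two densities satisfy $f(s)f'(s')\le f(s\wedge s')f'(s\vee s')$. By Preston's theorem \cite{Pr}, this inequality implies stochastic domination.

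For a good sample, the particles $j>K^4$ multiply the density of $\hat s$ by a constant times
\[
 1-O\Bigl(Ks_{K+1}^2\sum_{j>K^4}s_j^{-2}\Bigr)=1-O(1/K).
\]
Thus the law of $\hat y$ is within $O(1/K)$ of $\pi[(nv_0s_j)_j]$ in total variation.

The same argument applies to the conditional law of $(y^{(n)}_i)_{i\le K}$ given the other $y^{(n)}_j$. There the Gaussian weight contributes a further factor $1-O(K^3/n)$. By Corollary~\ref{cor:law}(b), applied to $M$ and to $\Gamma$, the two boundary conditions agree up to factors $1+o(1)$.

Hence, up to total variation errors $O(1/K)$, the vector $\hat y$ lies stochastically between $(1-o(1))(y_i^{(n)})_{i\le K}$ and $(1+o(1))(y_i^{(n)})_{i\le K}$. Since $\cE_k$ is decreasing in $y$, both assertions follow from Lemmas~\ref{lem:tail} and \ref{lem:TV}.
\end{proof}

\subsection{Reduction to the small block}
Fix a good sample. Let $\iota:\bC^K\to\bC^n$ be the inclusion of the first $K$ coordinates, and put
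\[
 \cP(w)=\begin{pmatrix}M(w)&\eta\iota\\\eta\iota^*&0\end{pmatrix}.
\]
This matrix is invertible exactly when the block of $M(w)$ complementary to $KK$ is invertible. In that case the lower right block of $\cP^{-1}$ is $-\eta^{-2}F(w)$, where $F(w)$ is the Schur complement. Also $\det M(w)$ is then a nonvanishing holomorphic multiple of $\det F(w)$.

At $w=0$ we have $\|\cP^{-1}\|\le C_1/\eta$. Suppose that $\|\cP(w)^{-1}\|\le2C_1/\eta$, and let $Y$ be the first block row of $\cP(w)^{-1}$. The identity $\cP\cP^{-1}=1$ gives $\|M(w)Y\|\le C$, so
\[
 \bigl\|(M(w)^*M(w)+\eta^2)^{1/2}Y\bigr\|\le C .
\]
The analogous bound holds for the first block column $Y'$. Since $\partial_l\cP^{-1}=-n^{-1/2}Y'N_lY$, we obtain
\[
 \|\partial_l\cP^{-1}\|\le C\eta^{-1}\|T_\eta(M(w),N_l)\|,\qquad\|\partial_l\cP^{-1}\|_2\le C\eta^{-1}\|T_\eta(M(w),N_l)\|_2 .
\]
By \eqref{eq:good} and continuity along rays, the bound $\|\cP^{-1}\|\le2C_1/\eta$ therefore holds on the whole ball $|w|\le\log n$.

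Put $X(w)=nv_0(F(w)-F)$. On this ball, $\|\partial_lX\|_2\le CK$ and $\|\partial_lX\|\le CKn^{-c}$. Cauchy's estimate gives, for bounded $w$,
\begin{equation}\label{eq:linear}
 \Bigl\|X(w)-\sum_lw_lX_l\Bigr\|_2\le\frac{CK}{\log n},\qquad X_l=\sqrt n\,v_0(N_l)_{KK},\qquad\|X_l\|=o(K).
\end{equation}

The resampled matrix $\hat M(w)$ differs from $M(w)$ by two terms. The first is $\iota(\hat F-F)\iota^*$. It changes only the lower right block of $\cP^{-1}$, adding $\hat F-F$ to the Schur complement. The second comes from the change in the $N_l$ and has norm $O(n^{-1/2}\eta|w|)$. By a Neumann series it preserves invertibility and changes the Schur complement by the same order. Consequently $\det\hat M(w)$ has the same divisor on the ball as
\begin{equation}\label{eq:reduced}
 \det\bigl(nv_0\hat F+X(w)+Z(w)\bigr),\qquad\|Z(w)\|\le CKn^{-1/2}\log n=o(1/K).
\end{equation}

\subsection{The covariance}

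\begin{lemma}\label{lem:cov}
$K^{-2}\tr X_lX_m^*\to\delta_{lm}$ in probability.
\end{lemma}

\begin{proof}
By polarization it suffices to fix a unit vector $w$ and show that $\|X\|_2^2/K^2\to1$, where $X=\sum_lw_lX_l$. Put $N=\sum_lw_lN_l$ and $\eta'=\sqrt K/n$.

Resampling changes $N$ by $O(\sqrt K\eta)$ in Hilbert--Schmidt norm. The effect on $T_{\eta'}$ is $O(Kn^{-1/2})$. So Lemma~\ref{lem:TV} and Proposition~\ref{prop:key} give
\begin{equation}\label{eq:sum}
 \|T_{\eta'}(\hat M,N)\|_2^2=\frac1n\sum_{i,j}\omega_i\omega_j|\tilde N_{ij}|^2\longrightarrow1\quad\text{in probability}.
\end{equation}
Here $\omega_i=\eta'/(s_i(\hat M)^2+\eta'^2)$, and $\tilde N$ is $N$ in the singular bases of $\hat M$. By the local law for $\hat M$, with probability tending to one,
\[
 \sum_{i\le K}\omega_i=(1+o(1))nv_0,\qquad\sum_{i\le K}\omega_i^2=o(n^2).
\]

Now average \eqref{eq:sum} over $U,V$ only. For $j>K$ we have $\omega_j\le C\frac{\eta'}\eta\cdot\frac\eta{s_j^2+\eta^2}$, and for $i\le K$ we have $\frac\eta{s_i^2+\eta^2}\ge c/\eta$. Comparison with $\|T_\eta(M,N)\|_2^2\le C$ shows that the terms with $\max(i,j)>K$ have total mean $O(\eta'/\eta)=o(1)$.

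For $i,j\le K$, the mean of $|\tilde N_{ij}|^2$ is $\|N_{KK}\|_2^2/K^2$ if $\be=2$. If $\be=1$ it is $(1+\delta_{ij})\|N_{KK}\|_2^2/(K(K+1))$. So the remaining terms have total mean $(1+o(1))\|X\|_2^2/K^2$.

Their sum is bounded in $L^2$, by the $L^4$ bound on rotated entries. Since the sum tends to $1$ in probability, so does its conditional mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B} for Gaussian-divisible families]
Condition on the sample. By Lemmas~\ref{lem:edge} and \ref{lem:cov} and by \eqref{eq:linear}, Lemma~\ref{lem:crit} applies to \eqref{eq:reduced} outside an event of probability $o(1)$.

Locally uniform convergence to a nonzero limit implies convergence of divisors. Hence the divisor of $\det\hat M(w)$ converges in law to $\cZ_\be$. Lemma~\ref{lem:TV} transfers this to $\det M(w)$.
\end{proof}

\section{General entries}\label{sec:general}

Fix $\gamma=10^{-3}$ and $\eta=n^{-1-\gamma}$. We compare the plurisubharmonic functions
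\[
 h(w)=\log|\det M(w)|\ \le\ h_\eta(w)=\tfrac12\log\det\bigl(M(w)^*M(w)+\eta^2\bigr).
\]

\begin{lemma}\label{lem:reg}
For a Gaussian-divisible family, $\bE(h_\eta(w)-h(w))\to0$ locally uniformly in $w$. Also $h_{2\eta}(w)-h_\eta(w)\to0$ in probability.
\end{lemma}

\begin{proof}
Both differences are at most $2n^{-2\gamma}\sum_j(ns_j)^{-2}$. By \eqref{eq:small}, they are at most $2n^{-\gamma}$ outside an event of probability $O(n^{-\gamma/2})$. It remains to show that $\|h_\eta-h\|_{L^2}\le n^{o(1)}$.

The inequality $\log(1+a)\le\frac a{1+a}(1+\log(1+a))$ gives
\[
 h_\eta-h\le n\eta v_n\bigl(1+\log(1+\eta^2/s_1^2)\bigr),
\]
and $n\eta v_n\prec1$ by Corollary~\ref{cor:law}(d).

For a unit vector $e$, consider $e^*M^{-1}e$ if $\be=2$ and $e^TM^{-1}e$ if $\be=1$. By unitary invariance of $\Gamma$ and the Schur formula, its reciprocal is a complex Gaussian of variance at least $t_*/n$ plus an independent variable. Polarization then gives $\bP(s_1\le r)\le n^Cr^2$. So the logarithm has fourth moment $n^{o(1)}$, and Cauchy--Schwarz finishes the proof.
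\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
\emph{Matching moments.} Let $\chi$ take the values $1$, $\mu$, $0$ with probabilities $1-t_0$, $t_0\mu^{-2}$, $t_0(1-\mu^{-2})$. Choose $\mu$ so that $\bE\chi^3=(1-t_0)^{-3/2}$. Then $\mu\to5/2$, $\bE\chi^2=1$ and $\bE\chi^4=1+O(t_0)$.

Obtain $A'_k$ from $A_k$ by multiplying the independent entries by independent copies of $\chi$. Let $\tilde A_k$ be the associated Gaussian-divisible family. The off-diagonal entries of $A_k$ and $\tilde A_k$ have equal moments up to order three, and their fourth moments differ by $O(t_0n^{-2})$. The diagonal entries are centered, and their second moments differ by $O(t_0/n)$.

\emph{Comparison.} Let $\Phi$ be a function, bounded with its first five derivatives, of finitely many quantities $\int h_\eta\psi$ and $h_{2\eta}(w)-h_\eta(w)$. Here the $\psi$ are test functions. Replace the independent entries of $A_k$ by those of $\tilde A_k$ one at a time.

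Every intermediate family satisfies Corollary~\ref{cor:law}(d). The entry being replaced is $O_\prec(n^{-1/2})$. By a resolvent expansion, the bound on $G$ therefore persists as this entry is scaled down to zero.

Since $h_\eta=\frac12\log|\det(H-i\eta)|$, its $j$th derivative in an entry is a bounded combination of products of $j$ entries of $G$. So the first five derivatives of $\Phi$ are $O_\prec(n^{5\gamma})$, and they are always polynomially bounded.

Expand $\Phi$ around the value zero of the entry, to fourth order off the diagonal and to second order on it. Summing over the entries, we find that $\bE\Phi$ changes by at most
\[
 n^{5\gamma+o(1)}\bigl(t_0+n^{-1/2}\bigr)\longrightarrow0 .
\]
Combine this with \S\ref{sec:divisible} and Lemma~\ref{lem:reg}. For the original family, $\frac i\pi\partial\bar\partial h_\eta\to\cZ_\be$ in law, and $h_{2\eta}(w)-h_\eta(w)\to0$ in probability for each $w$.

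\emph{Removing $\eta$.} If $h_{2\eta}-h_\eta$ is small then $s_1\ge\eta$, and hence $h_\eta-h\le C(h_{2\eta}-h_\eta)$. By Fubini's theorem, $h_\eta-h\to0$ locally in measure, in probability. The Riesz masses of $h_\eta$ on balls are tight, because its currents converge in law.

It remains to use a deterministic fact. Let $h_n\le h'_n$ be subharmonic on a ball. Assume that the Riesz masses of $h'_n$ are bounded and that $h'_n-h_n\to0$ in measure. Then $h'_n-h_n\to0$ in $L^1_{\rm loc}$.

To see this, subtract the least harmonic majorant of $h_n'$ from both functions. Both are then non-positive. The larger one is a Green potential bounded in $L^1$, so neither tends to $-\infty$ along a subsequence. Both sequences are therefore precompact in $L^1_{\rm loc}$, by \cite[Thm.~4.1.9]{Ho}. Convergence in measure identifies the limit of their difference.

Thus $h_\eta-h\to0$ in $L^1_{\rm loc}$ in probability, and $\frac i\pi\partial\bar\partial h\to\cZ_\be$ in law.
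\end{proof}

\section{Level crossings and monodromy}\label{sec:cross}

\subsection{From divisors to local equations}

\begin{lemma}\label{lem:weier}
Suppose that the divisors of $f_n$ converge to that of $f\not\equiv0$. Let $\Delta_0\times\Delta'$ be a polydisc such that $f$ has no zero on $\partial\Delta_0\times\overline{\Delta'}$. Then the Weierstrass polynomials of $f_n$ in $w_0$ on this polydisc converge locally uniformly to that of $f$.
\end{lemma}

\begin{proof}
By Lelong's inequality, a hypersurface through the centre of a ball has area in that ball bounded below. Hence, for large $n$, $f_n$ has no zeros near $\partial\Delta_0\times\overline{\Delta'}$.

The power sums of the zeros of $f_n(\cdot,w')$ in $\Delta_0$ are holomorphic in $w'$. Their integrals against test functions are integrals of fixed test forms over the divisor, so they converge as distributions. For holomorphic functions this implies locally uniform convergence. Newton's identities finish the proof.
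\end{proof}

Every point has such a neighbourhood after a linear change of coordinates. In particular, convergence of divisors implies convergence of their intersections with any line not contained in the limit.

\subsection{Properties of the limit}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Existence was proved in \S\ref{sec:limit}.

(i) The joint law of the $g^{(l)}$ is $U(d+1)$-invariant. For translations, apply Theorem~\ref{th:B} both to $x_n=x$ and to $x_n=x+n^{-1/2}La$.

(ii) By (i) it suffices to consider the $w_0$-axis. For $\be=2$, apply Theorem~\ref{th:B} to Gaussian matrices of class (C). Then $\si^{-1}\sum_k\ell_kA_k$ is a Ginibre matrix, which identifies the limit.

For the intensity, let $\Gamma,\Gamma'$ be independent standard Gaussian matrices, and put
\[
 f_n(\zeta)=\det(\Gamma+\zeta n^{-1/2}\Gamma')/\det\Gamma .
\]
By unitary invariance, $f_n$ has the form \eqref{eq:fred} with $y=y^{(n)}$ and Gaussian $X$. So it converges in law to $\xi_\be(\zeta,0)$, and satisfies \eqref{eq:moment} uniformly in $n$.

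The mean of $\log|f_n|$ on the circle $|\zeta|=r$ lies between $0$ and $\log\max_{|\zeta|=r}|f_n|$, so it is uniformly integrable. Its expectation is $\frac n2\log(1+r^2/n)\to r^2/2$. Jensen's formula gives the intensity $1/\pi$.

If $\xi_\be(\cdot,0)$ has two zeros, counted with multiplicity, in $|\zeta|\le r<1$, then Jensen's formula gives $\max_{|\zeta|\le1}|\xi_\be|\ge r^{-2}$. By \eqref{eq:moment} this has probability $O(r^{2.2})$. Cover a bounded set by $O(r^{-2})$ such discs and use (i). This shows that all zeros are simple.

(iii) Let $g(w)$ be the $2\times2$ corner of $\sum_lw_lg^{(l)}$. Near $w=0$ the Schur formula gives
\begin{equation}\label{eq:two}
 y_1y_2\,\xi_\be(w)=\xi^\flat(w)\det\bigl(\diag(y_1,y_2)+g(w)-\Sigma(w)\bigr),
\end{equation}
with $\xi^\flat(0)=1$ and $\Sigma(w)=O(|w|^2)$. The functions $\xi^\flat$ and $\Sigma$ depend only on $(y_j)_{j\ge3}$ and on the entries outside the corner. The formula passes to the limit $k\to\infty$ because $\xi^\flat$ and $\xi^\flat\Sigma_{ij}$ have expansions in minors which converge as in \eqref{eq:trunc}.

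Let $\be=1$. Passing to the limit in \eqref{eq:J} with the help of Lemma~\ref{lem:tail}, we find that the conditional density of $(y_1,y_2)$ given $(y_j)_{j\ge3}$ is proportional to
\[
 y_1y_2(y_2^2-y_1^2)\prod_{j\ge3}(1-y_1^2/y_j^2)(1-y_2^2/y_j^2),\qquad y_1<y_2<y_3 .
\]
So there are constants $c,C$ and an exterior event of positive probability on which two things hold. First, this density is at least $cy_1y_2^3$ for $2y_1\le y_2\le c$. Second, $\xi^\flat\ne0$ and $\|\Sigma\|\le C|w|^2$ for $|w|\le c$.

On the $w_0$-axis, with $g=g(1,0,\dots,0)$ bounded, the last determinant in \eqref{eq:two} equals
\[
 y_1y_2+w_0(y_1g_{22}+y_2g_{11})+w_0^2\det g+O(y_2|w_0|^2+|w_0|^3).
\]
Decrease $c$ if necessary, and suppose that
\[
 r\le y_2\le c,\quad y_1\le\frac{r^2}{10y_2},\quad|g_{11}|\le\frac r{10y_2},\quad|g_{22}|\le1,\quad2\le|g_{12}|\le3 .
\]
Then the term $w_0^2\det g$ dominates on $|w_0|=r$, and Rouch\'e's theorem gives two zeros in the disc. The probability of this event is at least a constant times
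\[
 \int_r^cy_2^3\,(r^2/y_2)^2\,(r/y_2)^2\,dy_2=r^6\log(c/r).
\]
The Ginibre process has two-point function $\pi^{-2}(1-e^{-|\zeta-\zeta'|^2})$, so for it the probability of two points is $O(r^6)$.
\end{proof}

\subsection{Convergence of the crossings}

\begin{proof}[Proof of Theorem~\ref{th:C}]
(i) Suppose that $\mathcal X_\be$ contains an irreducible curve. Its projection to the $w_1$-axis is either open or a single point.

In the first case, some slice with $w_1\in\mathbb Q+i\mathbb Q$ has a multiple zero. By Theorem~\ref{th:A}(ii) this has probability zero. In the second case, $\cZ_\be$ contains a line parallel to the $w_0$-axis. By $U(2)$-invariance, the probability of containing a line in a given direction does not depend on the direction. Each realization contains only countably many lines, so by Fubini's theorem this probability is zero. Hence $\mathcal X_\be$ is almost surely discrete.

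Next, fix everything in \eqref{eq:two} except the corner. Replace $g$ by $Rg$ and $w$ by $w/R$. As $R\to\infty$ the curve converges to the conic $\det(\diag(y_1,y_2)+g(w))=0$, which for generic $g$ has two crossings. Isolated crossings are stable under perturbation. So an open set of corners produces a crossing, and $\mathcal X_\be\ne\emptyset$ with positive probability.

By Skorokhod's theorem we may assume that the divisors in Theorem~\ref{th:B} converge almost surely. By Lemma~\ref{lem:weier}, near each point there are local equations $f_n\to f$. The ideal $(f,\partial_{w_0}f)$ does not change when $f$ is multiplied by a nonvanishing function, and $\partial_{w_0}$ is a multiple of $\partial_z$. The maps $(f_n,\partial_{w_0}f_n)$ converge locally uniformly to a map with isolated zeros. Rouch\'e's theorem in $\bC^2$ gives convergence of their zeros with multiplicities.

(ii) In the same coupling, the Weierstrass polynomials on $\Delta_0\times\Delta_1$ converge uniformly along $\gamma$. The limit has simple roots there, so for large $n$ the braids are isotopic.

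(iii) The zeros on the slice are simple, so they converge together with their velocities.

To find the intensity, mark the area measure of $\cZ_\be$ by the tangent line. Its expectation is locally finite by \eqref{eq:moment}, and is invariant under unitary motions. It is therefore a multiple of Lebesgue measure times the Fubini--Study measure, which has density proportional to $(1+|c|^2)^{-2}$ in the slope $c$.

Projection to the $w_1$-axis multiplies area by $(1+|c|^2)^{-1}$. By stationarity, the marked intensity on each slice is thus proportional to $(1+|c|^2)^{-3}$. Theorem~\ref{th:A}(ii) fixes the constant.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Compute the correlation functions of $\mathcal X_1$ and $\mathcal X_2$.

\item Find the limits of the spectral curve at real $\la$ and at the edge of the spectrum, where the form \eqref{eq:Q} degenerates.

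\item After projection to the $\la$-sphere the crossings have spacing $1/n$, and neighbours come from distant parts of the spectrum. We expect a Poisson limit. This concerns events of probability of order $1/n$ at each location and does not follow from Theorem~\ref{th:C}.

\item Describe the cycle structure of the monodromy along a loop of macroscopic size.

\item For $d\ge2$, show that the points where $d+1$ zeros of $\xi_\be$ in $w_0$ coincide are almost surely isolated. By Lemma~\ref{lem:weier}, this would extend Theorem~\ref{th:C}(i) to the higher degeneracies considered in \cite[\S10]{Sh}.
\end{enumerate}

\end{document}
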